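\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\renewcommand{\L}{\mathcal L}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}
\newcommand{\Hi}{\mathcal H}
\newcommand{\ga}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\newcommand{\gh}{\widehat{\mathfrak g}}
\newcommand{\Lh}{\widehat{\mathcal L}}
\newcommand{\Dh}{\widehat{\mathcal D}}
\newcommand{\one}{\mathbf 1}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ii}{\mathrm i}
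\newcommand{\cor}[1]{\langle #1\rangle}

\begin{document}
\title[Unitary representations in higher genus]
{Unitary representations of higher genus affine and Virasoro algebras of Krichever--Novikov type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Unitary admissible modules over the multi-point algebras of Krichever--Novikov type are studied in every genus. For the currents of a perfect Lie algebra a complete classification is obtained. Non-trivial unitary modules exist only if the real points of the curve separate the in-points from the out-points. The level is then quantized and the modules are integrable. The invariant inner products on an irreducible module form a cone whose shape is given by Verlinde numbers. For the vector field algebra the unitary central charges are exactly those of Friedan, Qiu and Shenker, and the modules with $c<1$ are classified. In positive genus every complex highest weight occurs if $c=1$ or $c\ge2$. The central extensions of the algebra of first order differential operators which have unitary modules are also determined.
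\end{abstract}
\maketitle

\section{Introduction}

Unitarity imposes strong restrictions on the representations of affine Lie algebras and of the Virasoro algebra. A highest weight module over an affine algebra is unitary if and only if it is integrable, and then its level is a non-negative integer \cite{Gar,Kac}. The Virasoro algebra has a unitary highest weight module of central charge $c$ if and only if $c$ belongs to
\begin{equation}\label{E:C}
\mathcal C=[1,\infty)\cup\Big\{c_m=1-\frac6{m(m+1)}\ \Big|\ m=2,3,\dots\Big\}.
\end{equation}
For $c=c_m$ only the finitely many weights of the Kac table occur \cite{FQS,GKO}.

Krichever and Novikov \cite{KN} introduced higher genus versions of these algebras as the basis of an operator formalism for strings. In the multi-point form due to Schlichenmaier, one takes a compact Riemann surface $M$ and disjoint finite sets $I$ and $O$ of in-points and out-points. The Laurent polynomials are replaced by the functions with poles only in $I\cup O$. The almost-graded central extensions of the resulting algebras of currents, vector fields and differential operators were classified in \cite{Sch1,Sch2}. They have admissible modules for all values of the central parameters \cite{SS,She}. This article determines which values, and which modules, are compatible with a positive definite inner product.

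Taking adjoints exchanges creation and annihilation operators. It is therefore induced by an antiholomorphic involution $\sigma$ of $M$ with $\sigma(I)=O$. The classical proofs use that the contravariant form on a highest weight module is unique, that it respects the grading, and that its determinant is known. None of this is available in positive genus. The algebras are not graded, and the contravariant forms on an induced module depend on infinitely many parameters. Non-unitarity has to be shown for all of these forms at once.

The results are as follows. Call $(M,\sigma,I)$ \emph{separated} if the fixed point set $M^\sigma$ cuts $M$ into two halves and $I$ lies in one of them. We show first that this condition is necessary for the existence of a non-trivial unitary module (Theorem \ref{T:sep}).

Let $\ga$ be a perfect finite-dimensional Lie algebra, not necessarily reductive, with any real structure and any real invariant form. A unitary admissible module over its higher genus affine algebra factors through a semisimple quotient of $\ga$ with compact real form. Its levels are positive integers, and it is a direct sum of modules
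\[
V_\lambda=L(\lambda_1)\otimes\dots\otimes L(\lambda_K),
\]
with one integrable highest weight module at each in-point (Theorem \ref{T:aff}). Conversely, in the separated case every $V_\lambda$ is unitary. Its invariant inner products correspond bijectively to the non-zero elements of
\begin{equation}\label{E:cone}
\prod_{\mu}\{\text{positive semidefinite $d_\mu\times d_\mu$ matrices}\}.
\end{equation}
Here $\mu$ assigns an integrable weight to each circle of $M^\sigma$, and $d_\mu$ is the Verlinde number of one half of $M$ (Theorem \ref{T:forms}). The Hilbert space completions are positive energy representations of the loop algebras of these circles. For simple $\ga$ it is not necessary to assume that the cocycle is local, since this follows from the other hypotheses (Proposition \ref{P:local}).

For the vector field algebra of a separated triple, the central charges of unitary modules form the set \eqref{E:C} in every genus. For $c<1$ the classification is parallel to the affine one (Theorem \ref{T:vir}). For $c\ge1$ the classical condition $h\ge0$ on the weights does not survive. In positive genus all complex weights occur if $c=1$ or $c\ge2$ (Theorem \ref{T:free}). The possible weights are left open for $1<c<2$, and for $c\ge1$ in genus zero with several in-points. Theorem \ref{T:diff} gives the unitary values of both central parameters of the differential operator algebra.

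The necessary conditions all come from one observation. A field applied to a vector is at first a formal series at an in-point. Positivity forces this series to converge in the Hilbert space, and to continue analytically until it reaches $M^\sigma$. Its singularity at $M^\sigma$ depends neither on the genus nor on the choice of the form, and yields the quantization conditions. A null field of the affine algebra has no such singularity. It therefore continues across $M^\sigma$, and this forces it to vanish. The continuation lemma goes back to Calabi \cite{Cal}, and its use here is in the spirit of Osterwalder and Schrader \cite{OS}.

The question of unitarity on Riemann surfaces was raised early, see Schroer \cite{Schr}. Jaffe, Klimek and Lesniewski \cite{JKL} used reflection positivity to construct representations of the higher genus Heisenberg algebra. The Fock modules of Section \ref{SS:free} are variants of theirs. Gui \cite[\S5]{Gui2} studied reflection positive conformal blocks obtained by sewing a surface to its conjugate. There the vertex operator algebra and its modules are assumed to be unitary, and the curve is separated by construction. The sufficiency half of our classification uses this construction, together with the sewing-factorization theorem \cite{DGT,Gui1,GZ}. The main new part is the converse, that positivity forces all of these assumptions.

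The algebras and their real structures are introduced in Section \ref{S:kn}. Section \ref{S:cor} contains the continuation argument. The affine, vector field and differential operator algebras are treated in Sections \ref{S:aff}, \ref{S:vir} and \ref{S:diff}. Examples follow in Section \ref{S:ex}. The construction of the correlation functions is given in an appendix.

\section{The multi-point algebras and their real structures}\label{S:kn}

\subsection{Geometric set-up}
Let $M$ be a compact connected Riemann surface of genus $g$ with an antiholomorphic involution $\sigma$. Let $I=\{P_1,\dots,P_K\}$, $K\ge1$, be disjoint from $O=\sigma(I)$, and put $A=I\cup O$. Denote by $\A$ and $\L$ the meromorphic functions and vector fields which are holomorphic outside $A$.

For a meromorphic tensor $\omega$ put $\omega^\sigma=\overline{\sigma^*\omega}$. For a differential $\omega$ put $\Res\omega=\sum_{P\in I}\res_P\omega$. We have $\res_{\sigma P}\omega^\sigma=\overline{\res_P\omega}$. If $\omega$ is holomorphic outside $A$, the residue theorem therefore gives
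\begin{equation}\label{E:res}
\Res\omega^\sigma=-\overline{\Res\omega}.
\end{equation}

The set $M\setminus M^\sigma$ is either connected, or has two components which are exchanged by $\sigma$.

\begin{definition}
The triple $(M,\sigma,I)$ is \emph{separated} if there are two components and one of them, denoted by $M_+$, contains $I$.
\end{definition}

In this case $M^\sigma=\partial M_+$ consists of $r\ge1$ circles, the \emph{ovals}. It is a separating cycle in the sense of \cite{Sch1}.

\subsection{The algebras}
Let $\ga$ be a finite-dimensional complex Lie algebra with an antilinear involution $x\mapsto x^*$ such that $[x,y]^*=[y^*,x^*]$. Let $\alpha$ be an invariant symmetric bilinear form with $\alpha(x^*,y^*)=\overline{\alpha(x,y)}$. Let $c\in\R$. Let $R$ be a $\sigma$-invariant holomorphic projective connection; one is obtained by averaging.

Consider a central element $t$ and elements $x(f)$ and $T(e)$, linear in $x\in\ga$, $f\in\A$ and $e\in\L$, with the brackets
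\begin{equation}\label{E:br}
\begin{aligned}
{}[x(f_1),y(f_2)]&=[x,y](f_1f_2)+\alpha(x,y)\Res(f_2\,df_1)\,t,\\
[T(e_1),T(e_2)]&=-T([e_1,e_2])+c\,\gamma(e_1,e_2)\,t,\\
[T(e),x(f)]&=-x(e.f),
\end{aligned}
\end{equation}
where
\[
\gamma(e_1,e_2)=\tfrac1{12}\Res\big(\tfrac12(e_1'''e_2-e_1e_2''')-R(e_1'e_2-e_1e_2')\big)dz .
\]
Up to signs these are the local cocycles of \cite{Sch1,Sch2}. Together with $t$, the $x(f)$ span the affine algebra $\gh_\alpha$ and the $T(e)$ span the vector field algebra $\Lh_c$. All these elements together span the differential operator algebra $\Dh_{\alpha,c}$. By \eqref{E:res}, the rules
\begin{equation}\label{E:star}
x(f)^*=x^*(f^\sigma),\qquad T(e)^*=-T(e^\sigma),\qquad t^*=t
\end{equation}
define an antilinear anti-involution of each of the three algebras.

\begin{definition}
A module $V$ is \emph{admissible} if $t$ acts as $1$ and each $v\in V$ is annihilated by $x(f)$ and $T(e)$ whenever $f$ and $e$ vanish to sufficiently high order at $I$. A sesquilinear form on $V$, linear in the first argument, is \emph{contravariant} if $(Xv,v')=(v,X^*v')$ for all $X$ in the algebra. A \emph{unitary module} is an admissible module with a positive definite contravariant form. It is \emph{trivial} if all $x(f)$ and $T(e)$ act as zero.
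\end{definition}

No grading and no finiteness condition is imposed on $V$.

\subsection{Fields at the in-points}
Fix a meromorphic function $u=u^\sigma$ which is holomorphic and unramified at $I$. Let $S$ be the finite set consisting of $A$, the poles of $u$ and the zeros of $du$. At the points of $A$ and of $M\setminus S$ we use translates of $u$ as local coordinates.

By the Riemann--Roch theorem, $\A$ is dense in $\bigoplus_{P\in I}\C((z_P))$, and similarly for $\L$. Hence an admissible module carries smooth actions of the corresponding classical algebra, one for each $P\in I$. These actions commute, and together they have the same submodules as the global algebra. Their fields $x^P(z)=\sum x^P_nz^{-n-1}$ and $L^P(z)=\sum L^P_nz^{-n-2}$ are determined by
\begin{equation}\label{E:loc}
\begin{aligned}
x(f)&=\sum_{P\in I}\res_P f\,x^P(z)\,dz,\\
T(e)&=\sum_{P\in I}\res_P e\,\big(L^P(z)+\tfrac c{12}R\big)\,dz .
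\end{aligned}
\end{equation}
Conversely, commuting smooth actions define an admissible module by \eqref{E:loc}.

Let $\V$ be the universal vertex algebra of the classical algebra. It is generated by the vectors $x=x_{-1}\one$, by $L=L_{-2}\one$, or by both. For each $P\in I$ the space $V$ is a $\V$-module, with fields $Y^P(a,z)$. We denote the products in $\V$ by $a_{(n)}b$. Let $\tau$ be the antilinear automorphism of $\V$ with $\tau x=-x^*$ and $\tau L=L$.

\section{Correlation functions and analytic continuation}\label{S:cor}

In this section $V\neq0$ is a unitary module over one of the three algebras, and $\Hi$ is its Hilbert space completion.

\subsection{Correlation functions}
The following statement is a form of the propagation of vacua \cite{TUY,FBZ}. Since our modules are not graded, a direct proof is given in the appendix.

\begin{proposition}\label{P:cor}
For $v,v'\in V$ and $a_1,\dots,a_n\in\V$ there is a unique meromorphic function $\cor{a_1(z_1)\cdots a_n(z_n)}_{v,v'}$ on $M^n$ whose iterated Laurent expansion at each $(Q_1,\dots,Q_n)\in I^n$ is
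\[
\big(Y^{Q_1}(a_1,z_1)\cdots Y^{Q_n}(a_n,z_n)v,v'\big).
\]
It has the following properties.

(a) It is symmetric in the pairs $(a_i,z_i)$. It has poles only where $z_i\in S$ or $z_i=z_j$.

(b) Along a diagonal it has the Laurent expansion
\[
\cor{a(z)b(w)\cdots}_{v,v'}=\sum_m\cor{(a_{(m)}b)(w)\cdots}_{v,v'}\,(z-w)^{-m-1}.
\]

(c) Its complex conjugate is $\cor{\tau a_1(\sigma z_1)\cdots\tau a_n(\sigma z_n)}_{v',v}$.
\end{proposition}

In particular, if $\cor{a(z)}_{v,v'}=0$ for all $v,v'$, then $Y^P(a,z)=0$ for all $P\in I$. We then say that $a$ \emph{acts as zero}.

Consider the kernel
\begin{equation}\label{E:K}
\kappa(z,w)=\cor{\tau b_1(\sigma w_1)\cdots\tau b_n(\sigma w_n)\,a_1(z_1)\cdots a_m(z_m)}_{v,v'} .
\end{equation}
Expand it in the $z_i$ at $P\in I$, apply (c) to the coefficients, and then expand in the $w_j$ at $P'\in I$. The result is
\begin{equation}\label{E:Kexp}
\big(Y^P(a_1,z_1)\cdots Y^P(a_m,z_m)v,\ Y^{P'}(b_1,w_1)\cdots Y^{P'}(b_n,w_n)v'\big).
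\end{equation}

\subsection{Continuation in the Hilbert space}

\begin{lemma}[cf.\ \cite{Cal}]\label{L:cal}
Let $X$ be a complex manifold, and let $\kappa(z,w)$ be holomorphic in $(z,\bar w)$ near the diagonal of $X\times X$. Let $F$ be a germ of a holomorphic map from $X$ to a Hilbert space with $(F(z),F(w))=\kappa(z,w)$. Then $F$ continues analytically along every path in $X$.
\end{lemma}

\begin{proof}
In a chart we have $\|\partial^\beta F(z)\|^2=(\partial_z^\beta\partial_{\bar w}^\beta\kappa)(z,z)$. By the Cauchy estimates for $\kappa$, the Taylor series of $F$ converges on a polydisc whose radius is bounded below along a compact path. The identity $(F(z),F(w))=\kappa(z,w)$ persists on these polydiscs, so the continuation can be repeated.
\end{proof}

For $P\in I$ let $\Omega_P$ be the component of $M\setminus M^\sigma$ containing $P$, with the points of $S$ removed.

\begin{proposition}\label{P:cont}
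Assume that $m=1$ or that $\sigma\Omega_P\ne\Omega_P$. On the set of $m$-tuples of distinct points of $\Omega_P$ there is a holomorphic $\Hi$-valued function
\[
F(z)=a_1(z_1)\cdots a_m(z_m)v
\]
with $(F(z),v')=\cor{a_1(z_1)\cdots a_m(z_m)}_{v,v'}$ for all $v'\in V$. If $F'(w)=b_1(w_1)\cdots b_n(w_n)v'$ is such a function for $P'$, then $(F(z),F'(w))$ is the kernel \eqref{E:K}.
\end{proposition}

\begin{proof}
In the coordinate at $P$ put $p(z)=\prod_iz_i^N\prod_{i<j}(z_i-z_j)^N$ with $N$ large. By locality,
\[
p(z)\,Y^P(a_1,z_1)\cdots Y^P(a_m,z_m)v=\sum_\beta v_\beta z^\beta
\]
is a formal power series. Take $b_i=a_i$, $v'=v$ and $P'=P$ in \eqref{E:K}. Since $P\ne\sigma P$, the function $p(z)\overline{p(w)}\kappa(z,w)$ is holomorphic in $(z,\bar w)$ near the origin. By \eqref{E:Kexp} its Taylor coefficients are the numbers $(v_\beta,v_{\beta'})$. Hence $\|v_\beta\|$ grows at most exponentially, and the series converges in $\Hi$ near the origin.

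Divide by $p$. Under our assumption $\kappa$ has no poles on the diagonal of the connected set of $m$-tuples, so Lemma \ref{L:cal} applies. The continuation is single-valued, because each $(F(z),v')$ is single-valued and $V$ is dense in $\Hi$. The last assertion holds near $(P,P')$ by \eqref{E:Kexp}, and everywhere by the identity theorem.
\end{proof}

\begin{theorem}\label{T:sep}
Let $\ga$ be perfect. If one of $\gh_\alpha$, $\Lh_c$, $\Dh_{\alpha,c}$ has a non-trivial unitary module, then $(M,\sigma,I)$ is separated.
\end{theorem}

\begin{proof}
Otherwise there are $P,P'\in I$, possibly equal, with $\sigma\Omega_{P'}=\Omega_P$. For all $a,b\in\V$ the function
\[
\cor{b(\sigma w)a(z)}_{v,v'}=\big(a(z)v,\ \tau b(w)v'\big)
\]
has no singularities on $\Omega_P\times\Omega_{P'}$. This set contains the points with $z=\sigma w$. By Proposition \ref{P:cor}(b), $b_{(n)}a$ acts as zero for all $n\ge0$. Now $x_{(0)}y=[x,y]$, $L_{(1)}L=2L$ and $L_{(3)}L=\frac c2\one$. By \eqref{E:loc}, the module is trivial.
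\end{proof}

\subsection{Behaviour at the ovals}\label{SS:oval}
Assume now that $(M,\sigma,I)$ is separated. Choose a coordinate disc $D\subset M\setminus S$ centred on an oval. In it $\sigma z=\bar z$. Replacing $u$ by $-u$ if necessary, we may assume that $D_+=D\cap M_+$ is the upper half disc.

For $a\in\V$ of weight $\Delta$ define the number $\beta(a)$ by
\[
(\tau a)_{(2\Delta-1)}a=(-1)^\Delta\beta(a)\one .
\]
It depends only on the vertex algebra $\V$.

\begin{lemma}\label{L:pos}
We have $\beta(a)\ge0$ for every homogeneous $a\in\V$.
\end{lemma}

\begin{proof}
Take $v\ne0$. By Propositions \ref{P:cont} and \ref{P:cor}(b), as $y\downarrow0$,
\[
\|a(\ii y)v\|^2=\cor{\tau a(-\ii y)a(\ii y)}_{v,v}
=(2y)^{-2\Delta}\big(\beta(a)\|v\|^2+O(y)\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{L:cross}
Let $a_1,\dots,a_l\in\V$ satisfy $\sum_i(\tau a_i)_{(n)}a_i=0$ for all $n\ge0$. Then $b_{(n)}a_i$ acts as zero for all $b\in\V$, all $n\ge0$ and all $i$.
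\end{lemma}

\begin{proof}
Consider $F(z)=(a_i(z)v)_i\in\Hi^l$ for $z\in D_+$. Its kernel is $\sum_i\cor{\tau a_i(\bar w)a_i(z)}_{v,v}$. By hypothesis this has no pole at $z=\bar w$, so it is regular on $D\times D$. By Lemma \ref{L:cal}, $F$ extends holomorphically to $D$.

Fix $w\in D_+$. The function $z\mapsto(F_i(z),\tau b(w)v')$ is holomorphic on $D$ and equals $\cor{b(\bar w)a_i(z)}_{v,v'}$ on $D_+$. Hence the latter function has no pole at $z=\bar w$. As $w$, $v$ and $v'$ are arbitrary, the claim follows from Proposition \ref{P:cor}(b).
\end{proof}

\section{Affine algebras}\label{S:aff}

For a simple Lie algebra we denote the highest root by $\theta$. Its invariant form $(\cdot|\cdot)$ is normalized by $(\theta|\theta)=2$.

\subsection{The cocycle is local}
Let $\ga$ be simple. By Kassel \cite{Kas}, every one-dimensional central extension of $\ga\otimes\A$ is given by a cocycle $(x|y)\,\varphi(f_2\,df_1)$. Here $\varphi$ is a linear form on the differentials with poles in $A$, modulo $d\A$. These forms make up a space of dimension $2g+2K-1$. The next statement shows that nothing is lost by considering only the cocycles in \eqref{E:br}.

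\begin{proposition}\label{P:local}
Suppose that \eqref{E:star} is an anti-involution of the extension defined by $\varphi$, and that this extension has a non-zero admissible module. Then $\varphi=k\Res$ with $k\in\R$.
\end{proposition}

\begin{proof}
Apply $[x(f_1),y(f_2)]$ to a fixed non-zero vector. It follows that $\varphi(f_2\,df_1)=0$ whenever $f_1$ and $f_2$ vanish at $I$ to some fixed order. The span of these differentials is a module over the functions with poles in $O$, and it has no common zero outside $A$. It therefore contains all differentials with poles in $O$ which vanish to high enough order at $I$.

A differential without residues at $I$ is congruent modulo $d\A$ to one of these. Thus $\varphi=\sum_{P\in I}k_P\res_P$. Compatibility with \eqref{E:star} means that $\overline{\varphi(\omega)}=-\varphi(\omega^\sigma)$, that is,
\[
\sum_{P\in I}\big(k_P\res_P+\overline{k_P}\res_{\sigma P}\big)=0 .
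\]
The only linear relation among the residues is that their sum is zero. Hence all $k_P$ and $\overline{k_P}$ are equal.
\end{proof}

\subsection{Quantization of the level and integrability}

\begin{theorem}\label{T:aff}
Let $\ga$ be perfect, let $\n$ be the radical of the form $\alpha$, and let $V$ be a non-trivial unitary $\gh_\alpha$-module.

(a) The triple $(M,\sigma,I)$ is separated.

(b) The quotient $\ga/\n=\s_1\oplus\dots\oplus\s_p$ is semisimple, its real form $\{x\mid x^*=-x\}$ is compact, and $\n\otimes\A$ acts as zero.

(c) On the simple summand $\s_j$ we have $\alpha=k_j(\cdot|\cdot)$, with a positive integer $k_j$.

(d) $V$ is a direct sum of modules $V_\lambda=L(\lambda_1)\otimes\dots\otimes L(\lambda_K)$. Here $L(\lambda_i)$ is an irreducible integrable highest weight module of these levels, placed at $P_i$.
\end{theorem}

\begin{proof}
Part (a) is Theorem \ref{T:sep}.

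(b) Lemma \ref{L:pos} gives $\alpha(x^*,x)=\beta(x)\ge0$ for $x\in\ga$. Hence $-\alpha$ is positive definite on the real form $\mathfrak k$ of $\ga/\n$. Since $\mathfrak k$ is perfect, it is compact semisimple.

The ideal $\n$ is spanned by elements with $x^*=x$. For these $(\tau x)_{(n)}x=0$ for all $n\ge0$. By Lemma \ref{L:cross}, $[\ga,\n]$ acts as zero. The algebra $\ga/[\ga,\n]$ is a central extension of the semisimple algebra $\ga/\n$, so it splits. It is also perfect. Hence $[\ga,\n]=\n$. From now on we replace $\ga$ by $\ga/\n$.

(c) Fix $\s=\s_j$, and write $k=k_j>0$. Choose $e\in\s$ of weight $\theta$ such that $f=e^*$ satisfies $(e|f)=1$. Let $a=e_{-1}^n\one$. Then $\tau a=(-1)^nf_{-1}^n\one$, and the modes $f_m$ commute with each other. So
\[
\beta(a)\one=\sum_{m_1+\dots+m_n=n}f_{m_1}\cdots f_{m_n}\,e_{-1}^n\one .
\]
For $m\ge2$ the vector $f_ma$ vanishes, because it has weight $(n-1)\theta$ and degree less than $n-1$. Only the term with all $m_i=1$ remains. It gives
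\[
\beta(a)=n!\,k(k-1)\cdots(k-n+1).
\]
By Lemma \ref{L:pos} this is non-negative for all $n$. Hence $k$ is an integer.

(d) The vector $e_{-1}^{k+1}\one$ is singular. Under $\s$ it generates an irreducible module $E$ of highest weight $(k+1)\theta$. Let $\mathcal J\subset\V$ be the submodule generated by $E$. Let $(a_i)$ be a basis of $E$ which is orthonormal for a $\mathfrak k$-invariant inner product. As $\tau$ commutes with $\mathfrak k$, the vector
\[
s_n=\sum_i(\tau a_i)_{(n)}a_i\in\mathcal J
\]
is invariant under $\s$. For $n\ge0$ its degree is at most $2k+1$, which exceeds the degree of $E$ by at most $k$.

By the Poincar\'e--Birkhoff--Witt theorem, this part of $\mathcal J$ is a quotient of a sum of modules $\ga^{\otimes l}\otimes E$ with $l\le k$. These contain no invariant vector, since $-(k+1)\theta$ is not a weight of $\ga^{\otimes l}$. Thus $s_n=0$ for all $n\ge0$. By Lemma \ref{L:cross} the vectors $x_{(0)}a_i$, $x\in\s$, act as zero. They span $E$.

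The spaces $E$ belonging to the summands $\s_j$ generate the maximal ideal of $\V$ \cite[Cor.~10.4]{Kac}. So $V$ is a weak module over $\U^{\otimes K}$, where $\U$ is the simple quotient of $\V$. By \cite{DLM}, every weak module over a tensor product of such algebras is a direct sum of tensor products of irreducible integrable highest weight modules.
\end{proof}

\subsection{The inner products}\label{SS:forms}
Let $(M,\sigma,I)$ be separated. Let $\ga$ be semisimple with compact real form and positive integer levels, and fix $V=V_\lambda$.

Near the $j$-th oval choose an annular coordinate $\zeta_j$, with range $\rho^{-1}<|\zeta_j|<\rho$, such that $\zeta_j\circ\sigma=1/\overline{\zeta_j}$ and $|\zeta_j|>1$ on $M_+$. We take the annuli disjoint from each other and from $A$. Gluing the discs $|\zeta_j|<\rho$ to $M_+$ gives a compact surface $\widehat M$ of genus $(g+1-r)/2$. Let $Q_j$ be the centres of these discs.

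For an $r$-tuple $\mu$ of integrable weights put $W_\mu=L(\mu_1)\otimes\dots\otimes L(\mu_r)$. We give it its classical inner product and its grading by the total $L_0$. A function $f$ with expansions $f=\sum_nf_{j,n}\zeta_j^{-n}$ defines operators
\begin{equation}\label{E:oval}
x[f]=\sum_{j,n}f_{j,n}\,x_n^{(j)},
\end{equation}
where $x_n^{(j)}$ acts on the $j$-th factor.

Let $B_\mu$ be the space of linear maps $\Phi$ from $V$ to the product of the graded pieces of $W_\mu$ such that
\begin{equation}\label{E:int}
\Phi\,x(f)=x[f]\,\Phi
\end{equation}
for all meromorphic $f$ on $\widehat M$ with poles in $I\cup\{Q_1,\dots,Q_r\}$. Here $x(f)$ is given by \eqref{E:loc}. This is the space of conformal blocks on $\widehat M$ with the duals of the $L(\mu_j)$ at the $Q_j$. In terms of the modular matrix $(S_{\lambda\nu})$, the Verlinde formula \cite{TUY,Hua,DGT} gives
\begin{equation}\label{E:ver}
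d_\mu:=\dim B_\mu=\sum_\nu S_{0\nu}^{\,1-g-K}\prod_{i=1}^KS_{\lambda_i\nu}\prod_{j=1}^r\overline{S_{\mu_j\nu}} .
\end{equation}
Choose a basis $(\Phi^\mu_i)$ of each $B_\mu$.

\begin{theorem}\label{T:forms}
(a) The contravariant Hermitian forms on $V_\lambda$ are the forms
\begin{equation}\label{E:form}
(v,v')_H=\sum_\mu\sum_{i,j}H^\mu_{ij}\,\big(\Phi^\mu_jv,\Phi^\mu_iv'\big),
\end{equation}
with uniquely determined Hermitian $d_\mu\times d_\mu$ matrices $H^\mu$.

(b) Such a form is positive definite if and only if all $H^\mu$ are positive semidefinite and at least one is non-zero. Such forms exist.

(c) The corresponding completion of $V_\lambda$ is the Hilbert space completion of $\bigoplus_\mu W_\mu^{\oplus\operatorname{rank}H^\mu}$. On it $\gh_\alpha$ acts by restriction to the ovals, as in \eqref{E:oval}.
\end{theorem}

\begin{proof}
(a) We use the sewing-factorization theorem in the following form; see \cite[Thms.~12.1, 13.1]{Gui1} and \cite{GZ}. Let $\U$ be a rational $C_2$-cofinite vertex operator algebra of CFT type. Consider two connected pointed surfaces, each with $r$ further points whose coordinate discs of radius $\rho>1$ are disjoint and contain no other marked point. Place irreducible modules at these $r$ points on one surface, and their duals on the other. Then the contraction of two conformal blocks, weighted with $q^{L_0}$, converges absolutely for $0<|q|<\rho^2$. At $q=1$ it maps the direct sum, over all choices of irreducible modules, of the tensor products of the two spaces of blocks isomorphically onto the space of blocks of the sewn surface.

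For affine and Virasoro vertex algebras, conformal blocks are the functionals invariant under global currents and global vector fields, respectively \cite[\S\S9.3, 10.1]{FBZ}. Make the conjugate space $\overline V$ a module at the points of $O$ by letting $a$ act as the conjugate of $\tau a$. By \eqref{E:star}, contravariant sesquilinear forms on $V$ are then the same as conformal blocks on $M$ for $V\otimes\overline V$.

The surface $M$ is obtained by sewing $\widehat M$ to its complex conjugate with $q=1$. The blocks on the conjugate surface are the functionals $\bar v'\otimes w\mapsto(w,\Phi v')$ with $\Phi\in B_\mu$, compare \cite[\S5]{Gui2}. The theorem now gives (a). Convergence for some $q>1$ shows in addition that the graded components of $\Phi v$ decay exponentially in norm.

(b), (c) Put $W=\bigoplus_\mu W_\mu^{\oplus d_\mu}$, and let $\mathcal K$ be its Hilbert space completion. We claim that $\Psi=(\Phi^\mu_i):V\to\mathcal K$ has dense image.

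Let $\mathcal K^\infty$ be the Fr\'echet space of vectors in the domain of all powers of $L_0$, and let $X$ be the closure of $\Psi(V)$ in $\mathcal K^\infty$. On unitary highest weight modules, the modes $Z_n$ of the currents and of the Virasoro algebra satisfy
\begin{equation}\label{E:bound}
\|Z_nw\|\le C(1+|n|)^{3/2}\|(1+L_0)w\|,
\end{equation}
see \cite{GW}. So the operators $x[f]$ in \eqref{E:int} are continuous on $\mathcal K^\infty$, and they preserve $X$.

Let $f_j(\zeta_j)$ be Laurent polynomials, and let $1<\rho'<\rho$. By Runge's theorem there are functions $f$ as in \eqref{E:int} for which all $f-f_j$ are holomorphic and arbitrarily small on $|\zeta_j|\le\rho'$. By \eqref{E:bound}, $X$ is therefore stable under each $x_n^{(j)}$. It is also stable under $L_0$, because the Sugawara series converges in $\mathcal K^\infty$.

Let $\xi\in\mathcal K$ be orthogonal to $\Psi(V)$, and hence to $X$. Let $Z$ be a product of modes, and let $\Psi_Ev$ be the component of $\Psi v$ of energy $E$. The numbers $b_E=(Z\Psi_Ev,\xi)$ decay exponentially, and
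\[
\sum_EE^mb_E=(ZL_0^m\Psi v,\xi)=0\qquad(m\ge0).
\]
So the function $\sum_Eb_Ee^{\ii sE}$, which is holomorphic in a strip, vanishes identically. Hence all $b_E$ are zero.

Thus $\xi$ is orthogonal to the submodule of $W$ generated by all $\Psi_Ev$. Suppose this submodule were proper. Since $W$ is semisimple, it would be annihilated by a non-zero homomorphism $W\to W_\mu$. By Schur's lemma this would be a linear relation among the $\Phi_i^\mu$, which is impossible. So $\xi=0$, and the claim is proved.

The form \eqref{E:form} equals $(H\Psi v,\Psi v')$, where $H$ is the bounded operator on $\mathcal K$ given by the matrices $H^\mu$. By the claim, it is semidefinite if and only if $H\ge0$. Its radical is a submodule of the irreducible module $V$. Hence it is definite if moreover $H\ne0$. By \eqref{E:ver} and the unitarity of the modular matrix,
\[
\sum_\mu d_\mu^2=\sum_\nu S_{0\nu}^{\,2-2g-2K}\prod_i|S_{\lambda_i\nu}|^2>0 .
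\]
So some $d_\mu$ is non-zero, and (b) follows.

The map $H^{1/2}\Psi$ is an isometry onto a dense subspace of $H^{1/2}\mathcal K$. By Runge's theorem, every $f\in\A$ can be approximated near the closure of $M_+$ by functions as in \eqref{E:int} with the same polar parts at $I$. So \eqref{E:int} holds for $f\in\A$ as well. This proves (c).
\end{proof}

\begin{corollary}
Every irreducible unitary module over $\gh_\alpha$, with $\ga$ perfect, is almost-graded, with mutually orthogonal homogeneous subspaces.
\end{corollary}

\begin{proof}
We may assume that $V=V_\lambda$. Let $F_n$ be the span of the vectors of classical degree at most $n$, and let $V_{-n}$ be the orthogonal complement of $F_{n-1}$ in $F_n$. There is a constant $N$ such that each Krichever--Novikov basis function $f$ of degree $m$ has order at least $m$ at $I$ and at least $-m-N$ at $O$. Hence $x(f)F_n\subset F_{n-m}$ and $x(f)^*F_n\subset F_{n+m+N}$. It follows that $x(f)V_l\subset V_{l+m}\oplus\dots\oplus V_{l+m+N}$.
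\end{proof}

\section{The vector field algebra}\label{S:vir}

\subsection{The central charge and the discrete series}

\begin{theorem}\label{T:vir}
Let $V$ be a non-trivial unitary $\Lh_c$-module.

(a) The triple $(M,\sigma,I)$ is separated, and $c\in\mathcal C\setminus\{0\}$.

(b) If $c=c_m$, then $V$ is a direct sum of modules
\[
L(c_m,h_1)\otimes\dots\otimes L(c_m,h_K)
\]
with all $h_i$ in the Kac table.

Conversely, in the separated case all the modules in (b) are unitary, and their inner products are given by Theorem \ref{T:forms}(a), (b).
\end{theorem}

\begin{proof}
The triple is separated by Theorem \ref{T:sep}. For a quasi-primary vector $a\in\V$, the number $\beta(a)$ is the square of $a$ for the classical contravariant form on $\V$. For this form $\V$ is the orthogonal sum of the spaces $L_{-1}^j\V^{\rm qp}_\Delta$, where $\V^{\rm qp}_\Delta$ denotes the quasi-primary vectors of weight $\Delta$. On $\V^{\rm qp}_\Delta$ the operator $L_{-1}^j$ multiplies the form by a non-negative constant. By Lemma \ref{L:pos} the form is semidefinite. So $L(c,0)$ is unitary in the classical sense, and $c\in\mathcal C$ by \cite{FQS}.

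Let $c=c_m$ with $m\ge2$. By Feigin and Fuchs \cite{FF}, the maximal submodule $\mathcal J$ of $\V$ is irreducible, and is generated by a singular vector $N$ of weight $h=m(m-1)$. We choose $N$ with $\tau N=N$. We show that $N$ acts as zero.

If $N_{(n)}N=0$ for all $n\ge0$, this follows from Lemma \ref{L:cross}, since $L_{(1)}N=hN$. Otherwise let $n$ be maximal with $N_{(n)}N\ne0$. As $N$ is primary, $[L_j,N_{(n)}]$ is a multiple of $N_{(n+j)}$. So $N_{(n)}N$ is a singular vector in $\mathcal J$. Hence $n=h-1$, and $N_{(n)}N=CN$ with $C$ real and non-zero.

Suppose that $N$ does not act as zero. By polarization and the identity theorem, $\cor{N(z)}_{v,v}$ is non-zero for some $v$ at some real point of the disc $D$ of Section \ref{SS:oval}. Take this point as the origin and drop the indices $v,v$. The number $\nu=\cor{N(0)}$ is real and non-zero.

For $w\in D_+$ consider the Gram matrix of the two vectors
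\[
N(\ii y)v,\qquad N(\ii y)L(w)v .
\]
Multiply it by $(-2\ii y)^h/C$, which is real because $h$ is even, and let $y\downarrow0$. The determinant remains non-negative. By Proposition \ref{P:cor}(b) we obtain
\begin{equation}\label{E:det}
\nu\,\cor{L(\bar w)L(w)N(0)}-\cor{L(\bar w)N(0)}\,\cor{L(w)N(0)}\ge0 .
\end{equation}

Now let $w$ tend to $0$. We have $\cor{L(w)N(0)}=h\nu w^{-2}+O(w^{-1})$. The function
\[
w_1^2w_2^2(w_1-w_2)^4\cor{L(w_1)L(w_2)N(0)}
\]
is holomorphic at the origin. Its lowest homogeneous term is found from Proposition \ref{P:cor}(b) and the relations $L_0^2N=h^2N$ and
\[
L_jL_{-j}N=\big(2jh+\tfrac c{12}(j^3-j)\big)N\qquad(j>0).
\]
Summing over $j$, the leading part of $\cor{L(w_1)L(w_2)N(0)}$ is
\[
\nu\Big(\frac{h^2}{w_1^2w_2^2}+\frac{2h}{w_1w_2(w_1-w_2)^2}+\frac{c/2}{(w_1-w_2)^4}\Big).
\]
For $w=\ii\varepsilon$ the left side of \eqref{E:det} is therefore
\[
\nu^2\Big(\frac c{32}-\frac h2\Big)\varepsilon^{-4}+O(\varepsilon^{-3}).
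\]
Since $c<1$ and $h\ge2$, this is negative for small $\varepsilon$, a contradiction.

So $N$ acts as zero. For $c=c_2=0$ we have $N=L$, and $V$ would be trivial. This completes (a). For $m\ge3$ we conclude that $V$ is a weak module over $L(c_m,0)^{\otimes K}$. Every such module has the form stated in (b), by \cite{DLM}.

For the converse, $L(c_m,0)$ is rational and $C_2$-cofinite, and its irreducible modules are classically unitary \cite{GKO}. The proof of Theorem \ref{T:forms} applies with vector fields in place of currents. The projective connection adds a scalar to \eqref{E:int}, which does not affect the invariance of $X$. The operator $L_0$ is now itself a sum of modes.
\end{proof}

\subsection{The range $c\ge1$}\label{SS:free}
A \emph{highest weight module} with weights $(h_P)_{P\in I}$ is an admissible module generated by a vector $v_0\ne0$ with $L_0^Pv_0=h_Pv_0$ and $L_n^Pv_0=0$ for $n>0$.

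\begin{theorem}\label{T:free}
Let $(M,\sigma,I)$ be separated.

(a) For every $c\ge1$ the algebra $\Lh_c$ has a unitary highest weight module.

(b) Let $g\ge1$, and let $c=1$ or $c\ge2$. Then every element of $\C^K$ occurs as the family of weights of a unitary highest weight module.
\end{theorem}

\begin{proof}
\emph{Step 1: Fock modules.} Take a local system of rank one with monodromy $\pm1$ on the closure of $M_+$. Let $\eta$ be its pull-back under $M\to M/\sigma$. Let $\A_\eta$ be the space of meromorphic sections of $\eta$ with poles in $A$. For $f\in\A_\eta$ let $\tilde f$ be the harmonic section on $M_+$ which agrees with $f$ on the ovals.

Consider the square integrable $\eta$-valued $(0,1)$-forms on $M_+$, with
\[
\|\phi\,d\bar z\|^2=\frac1\pi\int_{M_+}|\phi|^2\,dx\,dy .
\]
On the algebraic bosonic Fock space over this Hilbert space put
\[
J(f)=a^\dagger(\bar\partial\tilde f)+a\big(\bar\partial\,\overline{\tilde f}\,\big),
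\]
where $a^\dagger$ and $a$ are the creation and annihilation operators. On the ovals $f^\sigma=\bar f$, so $J(f^\sigma)$ is adjoint to $J(f)$. By Stokes' theorem,
\[
[J(f_1),J(f_2)]=\frac1{2\pi\ii}\int_{M_+}d\tilde f_2\wedge d\tilde f_1=\Res(f_2\,df_1).
\]
Let $\A_\eta^+$ be the subspace of sections which are holomorphic at $I$. For these $\tilde f=f$, so $J(f)$ annihilates the vacuum $v_0$. Hence $v_0$ generates a unitary admissible Heisenberg module $V$.

Suppose that $\eta$ is non-trivial. Then it has no non-zero holomorphic section, because the square of such a section would be constant. So $\A_\eta^+\cap(\A_\eta^+)^\sigma=0$. Trivialize $\eta$ near each $P\in I$, and choose any $a_P\in\C$. There is a linear form $\ell$ on $\A_\eta$ with $\ell(f^\sigma)=\overline{\ell(f)}$ and with $\ell(f)=\sum_Pa_Pf(P)$ on $\A^+_\eta$. Replacing $J$ by $J+\ell$ preserves unitarity and gives $J_0^Pv_0=a_Pv_0$.

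\emph{Step 2: $c=1$.} Put $L^P(z)=\frac12{:}J^P(z)^2{:}$, and define $T(e)$ by \eqref{E:loc} with $c=1$. We check that the inner product is contravariant.

The first step of the appendix applies to sections of $\eta$ without change. It shows that $\cor{J(z)J(w)}_{v,v'}$ is a symmetric $\eta$-valued bidifferential. Outside $A$ its only singularity is $(v,v')(z-w)^{-2}dz\,dw$. Half of its regular part on the diagonal is $\cor{L(z)}_{v,v'}$. Under a change of coordinate this regular part acquires the usual Schwarzian term. Therefore
\[
q_{v,v'}=\big(\cor{L(z)}_{v,v'}+\tfrac1{12}(v,v')R\big)dz^2
\]
is a quadratic differential which is holomorphic outside $A$. We have $(T(e)v,v')=\Res(e\,q_{v,v'})$, and $q_{v',v}=q_{v,v'}^\sigma$ by Proposition \ref{P:cor}(c). Now \eqref{E:res} shows that $-T(e^\sigma)$ is adjoint to $T(e)$.

If $g\ge1$, then $M_+$ is not a disc, and $\eta$ can be chosen non-trivial. The weights of $v_0$ are then $h_P=a_P^2/2$, which are arbitrary.

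\emph{Step 3: $c\ge1$.} Let $\eta$ be trivial. We use a global form of the modification of Chodos and Thorn \cite{CT}. Choose an affine connection $\Gamma$ which has at most simple poles, all in $A$ (see \cite{Sch2}). By averaging we make it $\sigma$-invariant. Then $\dv e=e'+\Gamma e$ lies in $\A$, and $q=(R+\Gamma'-\frac12\Gamma^2)dz^2$ is a $\sigma$-invariant quadratic differential. For $s\in\R$ put
\[
T_s(e)=T(e)+\ii s\,J(\dv e)+s^2\Res(e\,q).
\]
Its adjoint is $-T_s(e^\sigma)$. It has the form \eqref{E:loc}, with $c=1+12s^2$ and with the local fields
\[
\tfrac12{:}\tilde J(z)^2{:}-\ii s\,\tilde J'(z),\qquad \tilde J=J^P+\ii s\Gamma .
\]
These are Virasoro fields of central charge $1+12s^2$. As $\Gamma$ has at most simple poles, $v_0$ is a highest weight vector. This proves (a).

For $c\ge2$ take the tensor product of such a module of central charge $c-1$ with a module from Step 2. The product of the two highest weight vectors generates a unitary highest weight module. Its weights can be prescribed by the choice of the $a_P$. This proves (b).
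\end{proof}

\section{Algebras of differential operators}\label{S:diff}

Let $\ga$ be simple, with compact real form and dual Coxeter number $h^\vee$. By \cite{Sch1}, the local cohomology classes of $(\ga\otimes\A)\rtimes\L$ form a two-dimensional space. Its coordinates are $k$ and $c$, where $\alpha=k(\cdot|\cdot)$.

\begin{theorem}\label{T:diff}
The algebra $\Dh_{\alpha,c}$ has a non-trivial unitary module if and only if $(M,\sigma,I)$ is separated, $(k,c)\ne(0,0)$, and
\[
k\in\Z_{\ge0},\qquad c':=c-\frac{k\dim\ga}{k+h^\vee}\in\mathcal C .
\]
\end{theorem}

\begin{proof}
Let $V$ be such a module. The triple is separated by Theorem \ref{T:sep}. If the currents act trivially, then $k=0$. Otherwise $k$ is a positive integer by Theorem \ref{T:aff}.

The difference of $L$ and the Sugawara vector is a $\tau$-invariant Virasoro vector in $\V$ of central charge $c'$. Apply Lemma \ref{L:pos} to the subalgebra it generates. As in the proof of Theorem \ref{T:vir}, we get $c'\in\mathcal C$. If $k=c=0$, then $V$ would be trivial by Theorems \ref{T:aff} and \ref{T:vir}.

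Conversely, take a unitary module $V_\lambda$ of level $k$, or $\C$ if $k=0$. Let the vector fields act by the Sugawara construction. The inner product is a conformal block, so it is invariant under the vector fields as well \cite{TUY,FBZ}. If $c'\neq0$, take the tensor product with a unitary $\Lh_{c'}$-module from Theorem \ref{T:vir} or \ref{T:free}.
\end{proof}

\section{Examples: genus zero and genus one}\label{S:ex}

\subsection{Genus zero}
Let $\sigma z=1/\bar z$. For $I=\{0\}$ we have $d_\mu=\delta_{\lambda\mu}$, and we recover the classical inner product and its uniqueness. For several in-points, non-trivial unitary modules exist only if all of them lie on the same side of the unit circle. Then $d_\mu$ is the multiplicity of $L(\mu)$ in the fusion product of the $L(\lambda_i)$. The involution $\sigma z=-1/\bar z$ has no ovals and admits no non-trivial unitary module.

\subsection{Genus one}
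Let $M=\C^*/q^{\Z}$ with $q$ real, $0<|q|<1$, and let $\sigma z=1/\bar z$. Take one in-point. For $q<0$ there is a single oval, which does not disconnect $M$. All unitary modules are trivial.

For $q>0$ there are two ovals and the triple is separated. Take $\ga=\mathfrak{sl}(2)$ at level $k$, and $\lambda\in\{0,\dots,k\}$. The $d_\mu$ are the fusion coefficients of $\lambda,\mu_1,\mu_2$, which are $0$ or $1$. Exactly $(\lambda+1)(k-\lambda+1)$ of them are non-zero. Hence \eqref{E:cone} is a simplicial cone with this number of extremal rays. Their completions are the pairwise inequivalent representations $L(\mu_1)\otimes L(\mu_2)$ of the loop algebras of the two ovals. For the vacuum module there are $k+1$ rays, one for each character of level $k$.

\appendix
\section{Proof of Proposition \ref{P:cor}}

Uniqueness is clear, since $M^n$ is connected.

\emph{Step 1: generating fields.} Let each $X_i$ be a current $x_i(\cdot)$ or $T(\cdot)$. Let $\mathcal F_i$ be the structure sheaf or the tangent sheaf, accordingly. For sections $f_i$ of $\mathcal F_i$ with poles in $A$ put
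\[
\Lambda(f_1\otimes\dots\otimes f_n)=\big(X_1(f_1)\cdots X_n(f_n)v,v'\big).
\]
For a non-constant $\phi\in\A$ put $\delta=\prod_{i<j}(\phi(z_i)-\phi(z_j))^4$ and $\Lambda_\delta(f)=\Lambda(\delta f)$.

By \eqref{E:br}, the bracket $[X_i(f_i),X_j(f_j)]$ depends only on the $3$-jet of $f_i\otimes f_j$ along the diagonal. Hence $\Lambda_\delta$ does not depend on the order of the operators. Moving $X_i$ to the right, we see that $\Lambda_\delta$ vanishes if $f_i$ vanishes to some fixed order $N$ at $I$. Moving it to the left and using contravariance, we see the same for $O$. So in its $i$-th argument $\Lambda_\delta$ factors through $H^1(M,\mathcal F_i(-NA))$, computed with the affine cover $\{M\setminus I,\,M\setminus O\}$.

Let $\omega_M$ be the canonical sheaf. By Serre duality there is an element
\[
G_\delta\in\bigotimes_iH^0\big(M,\omega_M\otimes\mathcal F_i^{-1}(NA)\big)
\]
with $\Lambda_\delta(f)=\Res_{z_1}\cdots\Res_{z_n}(fG_\delta)$. By \eqref{E:loc}, $\Lambda_\delta$ is also given by residues against the series
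\[
\delta\cdot\big(X_1^{Q_1}(z_1)\cdots X_n^{Q_n}(z_n)v,v'\big),
\]
where $X^Q(z)$ stands for $x^Q(z)$ or $L^Q(z)+\frac c{12}R$. By locality, the exponents in these series are bounded below in all variables. By density, the series are the expansions of $G_\delta$.

Thus $G=G_\delta/\delta$ has the required expansions. In particular it is independent of $\phi$. It is symmetric. It is holomorphic at all tuples of distinct points of $M\setminus A$, because $\phi$ can be chosen to separate them. Subtracting the terms $\frac c{12}R$ and dividing by powers of $du$ gives the correlation functions of the generators, with property (a).

For (c), conjugate $\Lambda_\delta$ and use \eqref{E:star}. This exchanges $v$ and $v'$, and replaces $x$ by $x^*$ and $T$ by $-T$. By \eqref{E:res} each residue contributes one more sign. Altogether $x$ is replaced by $-x^*$ and $L$ by $L$, as claimed.

\emph{Step 2: arbitrary fields.} Let $a,b\in\V$, and let $N$ be large. In every $\V$-module, $(z-w)^NY(a,z)Y(b,w)$ applied to a vector is a series whose exponents in $z$ and $w$ are bounded below. Its Taylor expansion at $z=w$ is
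\[
\sum_m(z-w)^{N-m-1}\,Y(a_{(m)}b,w).
\]
Suppose that $\cor{a(z)b(w)\cdots}_{v,v'}$ exists. Its Laurent coefficients along $z=w$, with respect to $u(z)-u(w)$, are meromorphic functions with poles as in (a). By the last formula, their expansions at $I$ are those required of $\cor{(a_{(m)}b)(w)\cdots}_{v,v'}$.

The algebra $\V$ is spanned by iterated products of its generators. Induction therefore gives existence and (b), and symmetry follows from locality. Property (c) passes to the Laurent coefficients, because $u^\sigma=u$ and $\tau$ is an automorphism. \qed

\end{document}
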